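\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathcal R}

\begin{document}

\title[A two-scale proof of the LIL for cover times of disks]
{A two-scale proof of the LIL for cover times of disks
by planar random walk and Wiener sausage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hough and Peres showed that the radius $R_n$ of the largest disk about the
origin covered by $n$ steps of planar simple random walk satisfies
$\limsup (\log R_n)^2/(\log n\log_3 n)=1/4$ almost surely, and that the Wiener
sausage obeys the same law. We give a short, self-contained proof of both
results. The multiscale second moment method is replaced by one inequality
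between the probabilities of failing to cover disks of two sizes.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a simple random walk on $\Z^2$ started at the origin, and let $R_n$
be the distance from the origin to the nearest site missed by
$S(0),\dots,S(n)$. Thus $R_n$ is the radius of the largest covered disk about
the origin. Writing $\log_k$ for the $k$-fold iterated logarithm, we give a
short proof of the theorem of Hough and Peres \cite{HP} that almost surely
\begin{equation}\label{walk}
\limsup_{n\to\infty}\frac{(\log R_n)^2}{\log n\,\log_3 n}=\frac14 .
\end{equation}
The same proof gives their result for a planar Brownian motion $W$ started at
the origin. If $\RR_t$ is the radius of the largest disk about the origin
contained in the $1$-neighborhood of $W[0,t]$, the Wiener sausage, then almost
surely
\begin{equation}\label{sausage}
\limsup_{t\to\infty}\frac{(\log \RR_t)^2}{\log t\,\log_3 t}=\frac14 .
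\end{equation}

The subject goes back to a question of Erd\H{o}s and Taylor \cite{ET}, and
Meyre and Werner \cite{MW} obtained \eqref{sausage} with an undetermined
constant in $[1/8,1]$. The difficulty in finding the constant is to show that
slightly too few excursions across an annulus leave part of the inner disk
uncovered. For the walk, \cite{HP} takes this from Dembo, Peres, Rosen and
Zeitouni \cite{DPRZ}, whose proof combines a multiscale second moment
computation on the torus with strong approximation, and then obtains an error
bound from a coupling and results of Lawler \cite{L}. For the sausage,
\cite{HP} reworks the second moment computation. The simplest direct proof of
the torus theorem that we know is Schmidt's \cite{Sch}. It treats Brownian
motion by a second moment argument with a large finite number of scales.
Another route to planar cover times uses an isomorphism theorem and the maximum
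of the Gaussian free field \cite{Ding,Zhai}.

We use none of these results, and we need no two-point estimate, torus or
strong approximation. Let $q(r)$ be the probability that the critical number of
excursions, with the least favorable endpoints, fails to cover a disk of radius
$r$. A disk of radius $R$ contains about $R^{2(1-\gamma)}$ well separated disks
of radius $R^\gamma$. Each of them receives no more than its own critical
number of excursions with probability at least $R^{-2(1-\gamma)+o(1)}$. A
concavity argument turns this into the same lower bound for $q(R)$, provided
that $R^{2(1-\gamma)}q(R^\gamma)$ grows like a power of $R$. It follows that
the decay exponent $\beta$ of $q$ satisfies $\beta\le2\beta/(2+\beta)$, so
$\beta=0$. A second use of the same inequality shows that slightly fewer
excursions fail to cover with high probability.

Several ingredients are borrowed. Passing to subregions that receive unusually
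few excursions is the idea of the branching process arguments of Aldous
\cite{A} and Peres \cite{P} for trees. Conditioning on the endpoints of
excursions comes from \cite{DPRZ}, and the Bernoulli--geometric description of
excursion counts appears in \cite{Sch}. Many disjoint subregions are used to
amplify probabilities in \cite{L,CGPV}, and by Collin and Popov \cite{CP}, who
derive deviation bounds from known thresholds. The Borel--Cantelli arguments in
Sections \ref{upper} and \ref{lower} follow \cite{HP}. The step we have not
found elsewhere is the use of the two-scale inequality, Lemma \ref{recursion},
to determine the threshold itself.

Section \ref{rw} proves \eqref{walk}. Section \ref{ws} gives the few changes
needed for \eqref{sausage}.

\section{Asymptotics for the random walk}\label{rw}

Let $D(x,r)=\{z\in\Z^2:|z-x|\le r\}$ and $D_r=D(0,r)$. Centers of disks are
always lattice sites. Let $\zeta(\rho)$ be the first time the walk is outside
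$D_\rho$, and put
\[
\wp(r)=r\log r,\qquad \phi_r=\frac{(\log r)^2}{\log_2 r}.
\]
Error terms may depend on fixed parameters such as $\epsilon,c,\gamma$. They
are always uniform in centers, starting points and endpoints.

We quote two classical facts about discrete harmonic functions
\cite[Section 4.4 and Theorems 6.3.8, 6.3.9]{LL}.
\begin{itemize}
\item[(F1)] The potential kernel $a$ is harmonic on $\Z^2\setminus\{0\}$, and
$\frac\pi2a(z)=\log(1+|z|)+O(1)$.
\item[(F2)] If $u\ge0$ is harmonic at every site of $D_\rho$, then
$|u(z')-u(z)|\le Cu(z)|z'-z|/\rho$ for $z,z'\in D_{\rho/4}$, where $C$ is an
absolute constant.
\end{itemize}

\begin{lemma}\label{hit}
Let $x\in D_{\rho/2}$ and $0\le s\le\rho/4-1$. The walk started at
$z\in D_\rho\setminus D(x,s)$ hits $D(x,s)$ before time $\zeta(\rho)$ with
probability
\begin{equation}\label{hiteq}
\frac{\log(\rho/|z-x|)+O(1)}{\log(\rho/(1+s))}
=1-\frac{\log(|z-x|/(1+s))+O(1)}{\log(\rho/(1+s))}.
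\end{equation}
\end{lemma}

\begin{proof}
Call this probability $p$. By (F1), optional stopping for $a(S(n)-x)$ gives
$\log|z-x|=p\log(1+s)+(1-p)\log\rho+O(1)$.
\end{proof}

\begin{definition}
Consider a path that starts outside $D(x,2r)$. Its first
$(x,r)$-\emph{excursion} begins when it enters $D(x,2r)$ and ends when it is
next outside $D(x,\wp(r))$. The second begins at the following entrance to
$D(x,2r)$, and so on. For the walk, $N(x,r)$ denotes the least $n$ such that
the first $n$ of these excursions together visit every site of $D(x,r)$.
\end{definition}

Sites of $D(x,r)$ are visited only during $(x,r)$-excursions. The following
lemma is the heart of the matter, and is proved in Section \ref{keyproof}.

\begin{lemma}\label{key}
For every $\epsilon>0$, uniformly in $z\notin D(x,2r)$,
\[
\P^z\{|N(x,r)-2\phi_r|>\epsilon\phi_r\}=O(1/\log r).
\]
\end{lemma}

Both halves of \eqref{walk} use the same sequences. Given $\lambda>0$ and
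$\alpha>1$, set, for large $k$,
\[
\rho_k=\exp(\alpha^k/2),\qquad t_k=\zeta(\rho_k),\qquad
r_k=\exp\sqrt{\lambda\alpha^k\log k}.
\]
Note that $\log r_k=o(\log\rho_{k-1})$ and $\sum_k1/\log r_k<\infty$.

Since $|S(n)|^2-n$ is a martingale, $\E\zeta(\rho)\le(\rho+1)^2$ and
$\P\{\zeta(\rho)\le n\}\le n/\rho^2$. Hence $t_k$ lies outside
$[\rho_k^{2-\epsilon},\rho_k^{2+\epsilon}]$ with probability
$O(\rho_k^{-\epsilon})$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{time}
\log t_k\sim\alpha^k,\qquad\log_3t_k\sim\log k .
\end{equation}

Now let $x\in D_{4r_k}$, so that all $(x,r_k)$-excursions lie inside
$D_{\rho_k}$. Suppose one of them has just ended. By Lemma \ref{hit} with
$s=2r_k$, the walk leaves $D_{\rho_k}$ before the next one begins with
conditional probability $(2+o(1))\alpha^{-k}\log_2r_k$. Fix $c>0$. By the
strong Markov property, once an $(x,r_k)$-excursion has begun before $t_k$, the
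conditional probability that at least $\lfloor c\phi_{r_k}\rfloor$ of them,
starting with this one, are completed before $t_k$ is
\begin{equation}\label{count}
\Big(1-\frac{(2+o(1))\log_2r_k}{\alpha^k}\Big)^{\lfloor c\phi_{r_k}\rfloor-1}
=k^{-2c\lambda+o(1)}.
\end{equation}

\subsection{Showing that the $\limsup$ is at most $\frac14$}\label{upper}

Take $\lambda>\frac14$ and $\alpha>1$, and choose $c<2$ with $2c\lambda>1$. Let
$x_k=(\lceil3r_k\rceil,0)$. The walk starts outside $D(x_k,2r_k)$, and
$D(x_k,r_k)\subset D_{5r_k}$. If $R_{t_k}>5r_k$, then either
$N(x_k,r_k)\le c\phi_{r_k}$, or more than $c\phi_{r_k}$ of the
$(x_k,r_k)$-excursions are completed before $t_k$. Lemma \ref{key} and
\eqref{count} give
\[
\P\{R_{t_k}>5r_k\}\le O(1/\log r_k)+k^{-2c\lambda+o(1)},
\]
which is summable. So almost surely $R_{t_k}\le5r_k$ for all large $k$. For
$t_{k-1}\le n\le t_k$, it then follows from \eqref{time} that
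\[
(\log R_n)^2\le(1+o(1))\lambda\alpha^k\log k
\le(1+o(1))\,\alpha\lambda\log n\,\log_3n .
\]
Let $\lambda\downarrow\frac14$ and $\alpha\downarrow1$.

\subsection{Showing that the $\limsup$ is at least $\frac14$}\label{lower}

Take $\lambda<\frac14$ and $\alpha=2$, and choose $c>2$ with $2c\lambda<1$. Let
$\F_k$ be the $\sigma$-field generated by the walk up to time $t_k$. For large
$k$ the path $S(t_{k-1}+\cdot)$ starts outside $D_{2r_k}$. Consider its first
$\lfloor c\phi_{r_k}\rfloor$ $(0,r_k)$-excursions. Let $G_k$ be the event that
they cover $D_{r_k}$, and $H_k\in\F_k$ the event that they are completed before
$t_k$.

By Lemma \ref{key}, $\sum_k\P(G_k^c)<\infty$, so almost surely $G_k$ holds for
all large $k$. By Lemma \ref{hit}, the first of these excursions begins before
$t_k$ with conditional probability $\frac12+o(1)$ given $\F_{k-1}$. Hence
\eqref{count} gives $\P(H_k\mid\F_{k-1})=k^{-2c\lambda+o(1)}$, and these
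conditional probabilities have infinite sum. By L\'evy's conditional
Borel--Cantelli lemma \cite[Corollary 7.20]{K}, almost surely $H_k$ occurs
infinitely often.

On $G_k\cap H_k$ we have $R_{t_k}\ge r_k$. In view of \eqref{time}, the
$\limsup$ in \eqref{walk} is at least $\lambda$. Let $\lambda\uparrow\frac14$.

\subsection{Proof of Lemma \ref{key}}\label{keyproof}

An $R$-\emph{bridge} is a walk started at a site $y$ with $2R-1<|y|\le2R$,
stopped at time $\zeta(\wp(R))$, and conditioned to end at a given site $w$ of
the outer boundary of $D_{\wp(R)}$. We use the same name for its translates.
Such a bridge is the Doob transform of the walk by
\[
u(z)=\P^z\{S(\zeta(\wp(R)))=w\},
\]
which is positive and harmonic on $D_{\wp(R)}$. In other words, it is a Markov
chain, and when started from $z$ its law up to a stopping time $\sigma$ has
density $u(S(\sigma))/u(z)$ with respect to $\P^z$ on the event
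$\{\sigma<\zeta(\wp(R))\}$. We need two properties of bridges.

\begin{lemma}\label{indep}
Let the disks $D(x_i,\wp(r)+1)$, $1\le i\le m$, be disjoint. Consider either a
walk started outside $\bigcup_iD(x_i,2r)$ or, if all the disks lie in $D_R$, a
finite family of independent $R$-bridges. Erase every $(x_i,r)$-excursion, for
every $i$, but keep its endpoints. Given what remains, the erased excursions
are independent $r$-bridges between their endpoints.
\end{lemma}

\begin{proof}
Excursions about different centers do not overlap in time, so those of each
path can be listed chronologically. Suppose that an excursion of the walk
begins at $y'$, and condition on the past and on the point $w'$ where it ends.
By the strong Markov property, the excursion is an $r$-bridge from $y'$ to
$w'$, and the rest of the path is an independent walk from $w'$.

For an $R$-bridge, the law of the excursion acquires the density $u(w')/u(y')$,
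which is constant once the endpoints are fixed. So the excursion is again an
$r$-bridge, and the rest of the path is an independent copy of the transformed
chain started at $w'$.

In both cases we may therefore sample the endpoints and the pieces between
excursions first, and then fill the gaps with independent $r$-bridges.
\end{proof}

\begin{lemma}\label{bridgehit}
Let $x\in D_R$ and $0\le s\le R$. From any position
$z\in D_{2R}\setminus D(x,s)$, an $R$-bridge goes on to hit $D(x,s)$ with the
probability given by \eqref{hiteq} with $\rho=\wp(R)$.
\end{lemma}

\begin{proof}
By (F2), $u(z')/u(z)=1+O(1/\log R)$ for $z,z'\in D_{2R}$. The conditioning
therefore changes the hitting probability by $O(1/\log R)$. The denominator in
\eqref{hiteq} is $O(\log R)$, so this change is absorbed by the $O(1)$ in the
numerator.
\end{proof}

Taking $s=0$, we see that an $R$-bridge visits a given $x\in D_R$ with
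probability $(1+o(1))\log_2R/\log R$. Thus, for fixed $c>0$,
\begin{equation}\label{onepoint}
\P\{\lfloor c\phi_R\rfloor\text{ independent $R$-bridges all miss }x\}
=R^{-c+o(1)}.
\end{equation}
Lemma \ref{indep} with $m=1$ and a union bound over the $O(r^2)$ sites of
$D(x,r)$ now give
\[
\P^z\{N(x,r)>(2+\epsilon)\phi_r\}\le r^{-\epsilon+o(1)}.
\]
This is one half of Lemma \ref{key}.

For the other half, define
\[
q_c(R)=\inf\P\{\lfloor c\phi_R\rfloor\text{ independent $R$-bridges fail to
cover }D_R\},
\]
where the infimum is over all choices of their starting points and endpoints.
By Lemma \ref{indep}, $\P^z\{N(x,r)>c\phi_r\}\ge q_c(r)$. So it remains to
prove that
\begin{equation}\label{goal}
q_c(R)\ge1-O(1/\log R)\qquad\text{for each }0<c<2 .
\end{equation}
We deduce this from the following two-scale inequality.

\begin{lemma}\label{recursion}
Fix $c>0$ and $0<\gamma<1$, and put $r=R^\gamma$. For large $R$,
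\begin{equation}\label{rec}
q_c(R)\ge\big(1-e^{-m\,q_2(r)}\big)\,\P\{X\le Y\},
\end{equation}
where $m=R^{2(1-\gamma)+o(1)}$, and $X$ and $Y$ are independent binomial
variables with parameters $(\lfloor c\phi_R\rfloor,p_+)$ and
$(\lfloor2\phi_r\rfloor,p_-)$ satisfying
\[
p_\pm\sim\frac{\log_2R}{(1-\gamma)\log R}.
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_m$ be the points of $\lceil3\wp(r)\rceil\Z^2$ in $D_{R/2}$.
Then $m=R^{2(1-\gamma)+o(1)}$, and the disks $D(x_i,\wp(r)+1)$ are disjoint and
lie in $D_R$. Run $\lfloor c\phi_R\rfloor$ independent $R$-bridges with
arbitrary starting points and endpoints, and let $M_i$ be the total number of
$(x_i,r)$-excursions they make. Call $i$ \emph{light} if
$M_i\le\lfloor2\phi_r\rfloor$, and let $Z$ be the number of light indices.

Condition on what remains after the erasure in Lemma \ref{indep}. This
determines which indices are light. Removing bridges can only make covering
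harder, so each light $i$ has conditional probability at least $q=q_2(r)$ that
$D(x_i,r)$ is not covered. These events are conditionally independent. Hence
\[
\P\{D_R\text{ is not covered}\}\ge\E\big[1-e^{-qZ}\big]
\ge\big(1-e^{-qm}\big)\frac{\E Z}{m},
\]
where the last step uses the concavity of $t\mapsto1-e^{-qt}$ on $[0,m]$. It
now suffices to show that each $i$ is light with probability at least
$\P\{X\le Y\}$.

Apply Lemma \ref{bridgehit} with $x=x_i$ and $s=2r$. The denominator in
\eqref{hiteq} is $\ell=\log(\wp(R)/(1+2r))\sim(1-\gamma)\log R$. A bridge
starts at distance of order $R$ from $x_i$, so it makes at least one
$(x_i,r)$-excursion with probability $(\log_2R+O(1))/\ell$. An excursion ends
at distance $\wp(r)+O(1)$ from $x_i$, so it is the last one with conditional
probability $(\log_2r+O(1))/\ell$. Also $\log_2r=\log_2R+O(1)$. Put
$p_\pm=(\log_2R\pm C')/\ell$ for a large constant $C'$. Then, for every
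$j\ge1$, each bridge makes at least $j$ excursions with probability at most
$p_+(1-p_-)^{j-1}$.

This bound is the tail of a Bernoulli$(p_+)$ variable times an independent
geometric$(p_-)$ variable on $\{1,2,\dots\}$. Since the bridges are
independent, $M_i$ is stochastically dominated by a sum of $X$ independent
geometric$(p_-)$ variables. That sum is distributed as the time of the $X$th
success in a sequence of Bernoulli$(p_-)$ trials independent of $X$. This time
is at most $\lfloor2\phi_r\rfloor$ exactly when the number $Y$ of successes in
the first $\lfloor2\phi_r\rfloor$ trials is at least $X$.
\end{proof}

We apply \eqref{rec} twice. With $L=(\log R)/(1-\gamma)$, the two means satisfy
\begin{equation}\label{means}
\E X\sim cL,\qquad\E Y\sim2\gamma^2L .
\end{equation}

\medskip\noindent
\emph{First application: $q_2(R)=R^{o(1)}$.}
Take $c=2$ and $j=\lfloor2\gamma L\rfloor$. For both $X$ and $Y$ the success
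probability tends to $0$, and $j$ is negligible compared with the number of
trials. By Stirling's formula, each of them equals $j$ with probability
$e^{-\mu}(e\mu/j)^je^{o(L)}$, where $\mu$ is its mean. Since
$\E X\,\E Y\sim j^2$,
\begin{equation}\label{tail}
\P\{X\le Y\}\ge\P\{X=Y=j\}=e^{2j-\E X-\E Y+o(L)}=R^{-2(1-\gamma)+o(1)}.
\end{equation}
Now let
\[
\beta=\limsup_{R\to\infty}\frac{\log(1/q_2(R))}{\log R}.
\]
By \eqref{onepoint}, $0\le\beta\le2$. If $0<\gamma<2/(2+\beta)$, then
\[
m\,q_2(r)\ge R^{2(1-\gamma)-\beta\gamma+o(1)}\to\infty .
\]
So \eqref{rec} and \eqref{tail} give $q_2(R)\ge R^{-2(1-\gamma)+o(1)}$, that
is, $\beta\le2(1-\gamma)$. Letting $\gamma\uparrow2/(2+\beta)$ yields
\[
\beta\le\frac{2\beta}{2+\beta},
\]
and therefore $\beta=0$.

\medskip\noindent
\emph{Second application: proof of \eqref{goal}.}
Given $0<c<2$, choose $\gamma<1$ with $2\gamma^2>c$. Since $\beta=0$, we have
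$m\,q_2(r)=R^{2(1-\gamma)+o(1)}$, so the first factor in \eqref{rec} is
$1-O(1/R)$. By \eqref{means}, $Y-X$ has mean $(2\gamma^2-c+o(1))L$ and variance
$O(L)$. Chebyshev's inequality shows that the second factor is
$1-O(1/\log R)$. This proves \eqref{goal}, and with it Lemma \ref{key} and
\eqref{walk}. \qed

\section{Asymptotics for the Wiener sausage}\label{ws}

Fix $\kappa\in\{\frac14,1\}$. Say that a continuous path \emph{visits} a site
$x\in\Z^2$ if it comes within distance $\kappa$ of $x$, and that it
\emph{covers} a disk if it visits every site in that disk. Let $R^\kappa_t$ be
the distance from the origin to the nearest site not visited by $W[0,t]$. Every
point of the plane is within $1/\sqrt2$ of a site, and $1/\sqrt2+1/4<1$, so
\[
R^{1/4}_t-1\le\RR_t\le R^1_t .
\]
It is therefore enough to prove \eqref{sausage} with $R^\kappa_t$ in place of
$\RR_t$.

From now on $D(x,r)$ is the closed Euclidean disk, still centered at a lattice
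site, and $\zeta(\rho)$ is the exit time of $W$ from $D_\rho$. Excursions and
$N(x,r)$ are defined as before. Since $D(x,r+\kappa)\subset D(x,2r)$ for large
$r$, the sites of $D(x,r)$ are again visited only during $(x,r)$-excursions.

\begin{lemma}\label{bm}
With these conventions, Lemma \ref{hit} for $s\ge\kappa$ and Lemma \ref{key}
hold for Brownian motion.
\end{lemma}

Estimate \eqref{time} follows as before from the martingale $|W_t|^2-2t$. The
derivation of \eqref{count} and Sections \ref{upper} and \ref{lower} use only
\eqref{time}, Lemmas \ref{hit} and \ref{key}, and the strong Markov property.
So they apply unchanged to $R^\kappa_t$, and \eqref{sausage} follows.

\subsection{Proof of Lemma \ref{bm}}

For Lemma \ref{hit}, apply optional stopping to $\log|W_t-x|$, and note that
$\log s=\log(1+s)+O(1)$ for $s\ge\kappa$.

For Lemma \ref{key}, an $R$-bridge is now a Brownian motion started on the
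circle of radius $2R$ and conditioned to exit $D_{\wp(R)}$ at a given point
$w$. It is the Doob transform of $W$ by the Poisson kernel
\[
u(z)=\frac{\wp(R)^2-|z|^2}{|z-w|^2}.
\]
It has the strong Markov property and the same density formula at stopping
times as before, and these are all that the proof of Lemma \ref{indep} uses.
The formula for $u$ shows that $u(z')/u(z)=1+O(1/\log R)$ on $D_{2R}$, which
gives Lemma \ref{bridgehit} for $\kappa\le s\le R$. Taking $s=\kappa$ instead
of $s=0$ gives \eqref{onepoint}. The rest of Section \ref{keyproof} uses only
these three statements and the strong Markov property, and applies word for
word. \qed

\begin{thebibliography}{99}

\bibitem{A} D. Aldous, \emph{Random walk covering of some special trees},
J. Math. Anal. Appl. \textbf{157} (1991), 271--283.

\bibitem{CP} O. Collin and S. Popov, \emph{Deviation probabilities for global
events in two dimensions (I): independent excursions}, arXiv:2610.26640.

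\bibitem{CGPV} F. Comets, C. Gallesco, S. Popov and M. Vachkovskaia, \emph{On
large deviations for the cover time of two-dimensional torus}, Electron. J.
Probab. \textbf{18} (2013), no. 96.

\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni, \emph{Cover times
for Brownian motion and random walks in two dimensions}, Ann. of Math.
\textbf{160} (2004), 433--464.

\bibitem{Ding} J. Ding, \emph{On cover times for 2D lattices}, Electron. J.
Probab. \textbf{17} (2012), no. 45.

\bibitem{ET} P. Erd\H{o}s and S. J. Taylor, \emph{Some problems concerning the
structure of random walk paths}, Acta Math. Acad. Sci. Hungar. \textbf{11}
(1960), 137--162.

\bibitem{HP} J. B. Hough and Y. Peres, \emph{An LIL for cover times of disks by
planar random walk and Wiener sausage}, arXiv:math/0409239.

\bibitem{K} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed.,
Springer, 2002.

\bibitem{L} G. F. Lawler, \emph{On the covering time of a disc by simple random
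walk in two dimensions}, Seminar on Stochastic Processes 1992, Birkh\"auser,
1993, 189--207.

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern
Introduction}, Cambridge University Press, 2010.

\bibitem{MW} T. Meyre and W. Werner, \emph{Estimation asymptotique du rayon du
plus grand disque recouvert par la saucisse de Wiener plane}, Stochastics
Stochastics Rep. \textbf{48} (1994), 45--59.

\bibitem{P} Y. Peres, \emph{Brownian intersections, cover times and thick
points via trees}, Proceedings of the ICM (Beijing, 2002), Vol. III, 73--78.

\bibitem{Sch} M. A. Schmidt, \emph{A simple proof of the DPRZ theorem for 2d
cover times}, Ann. Probab. \textbf{48} (2020), 445--457.

\bibitem{Zhai} A. Zhai, \emph{Exponential concentration of cover times},
Electron. J. Probab. \textbf{23} (2018), no. 32.

\end{thebibliography}

\end{document}
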